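\documentclass[12pt,twoside]{amsart}
\title{Minimal discrepancies and terminal modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newtheorem{case}{Case}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Borisov asked whether the minimal discrepancy of a non-terminal log
terminal singularity is attained by a divisor on its terminal
modification. We show that the answer is negative in every dimension at
least three, and also for quotient singularities. We prove that it
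becomes affirmative if one allows a factor depending only on the
dimension, and that no factor works in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

All varieties in this paper are complex, and our terminology is that of
\cite{KM}. We write $A_X(E)=1+a(E,X)$ for the log discrepancy of a prime
divisor $E$ over a klt variety $X$, and $\mld(X)$ for the minimum of
$A_X(E)$ over all exceptional $E$. By \cite{BCHM}, $X$ has a
\emph{terminal modification}, that is, a projective birational morphism
$Y\to X$ such that $Y$ is $\mathbb{Q}$-factorial and terminal and $K_Y$
is nef over $X$. We study the following question, which Borisov raised in
1994.

\begin{ques}[{\cite[Section 3, Question 4]{Bo}}]\label{ques-borisov}
Let $X$ be a klt singularity which is not terminal. Does every divisor
computing $\mld(X)$, or at least one of them, appear on a terminal
modification of $X$?
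\end{ques}

Borisov points out that the answer is affirmative for surfaces and for
toric singularities, although a divisor of negative discrepancy need not
appear on $Y$ in general. The answer is also affirmative when $X$ is
canonical (Remark \ref{rem-term}). The exceptional divisors on $Y$ are
the \emph{terminal valuations} of de Fernex and Docampo \cite{dFD}, and
they generalize the exceptional curves on the minimal resolution of a
surface. Thus an affirmative answer would allow us to read off the
minimal discrepancy from one distinguished model, as we do for surfaces.

Our main theorem gives a negative answer to both forms of the question in
all the remaining dimensions.

\begin{thm}\label{thm-main}
For every $n\geq 3$ there is an $n$-dimensional isolated klt singularity
$X$ with $\mld(X)<1$ such that no divisor computing $\mld(X)$ appears on
any terminal modification of $X$.
\end{thm}

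For example, in dimension three we can take
\[
X=\{x^3+y^3+z^5+w^7=0\}\big/\tfrac{1}{41}(5,5,3,8).
\]

If $K_X$ has Cartier index $r$, then the log discrepancies smaller than
one lie between $1/r$ and $1-1/r$. The next theorem shows that the
failure can be as large as this range permits.

\begin{thm}\label{thm-extreme}
For every $r\geq 3$ there is an isolated klt singularity $X$ of index $r$
and of dimension $2r^2+4r-4$ such that $\mld(X)=1/r$, while
\[
A_X(E)=1-\frac{1}{r}
\]
for every exceptional prime divisor $E$ on a terminal modification of
$X$.
\end{thm}

The dimension in Theorem \ref{thm-extreme} has to grow with $r$. Indeed,
from Birkar's boundedness of complements \cite{Bi} we deduce the
following corrected form of Question \ref{ques-borisov}.

\begin{thm}\label{thm-positive}
For every $n$ there is a positive integer $N$ with the following
property. Let $X$ be an $n$-dimensional klt variety with $\mld(X)<1$.
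Then every terminal modification of $X$ has an exceptional prime divisor
$E$ such that
\[
1-A_X(E)\geq \frac{1-\mld(X)}{N}.
\]
For a given $X$, this holds with any $N$ such that $X$ has an
$N$-complement at each of its points.
\end{thm}

In particular, at least one divisor computing $\mld(X)$ appears on the
terminal modification if $X$ has $1$-complements. This includes the toric
case, and so the case of quotients by abelian groups. In Section
\ref{sec-quot} we show that the answer to Question \ref{ques-borisov} is
negative for a quotient of $\mathbb{C}^4$ by a non-abelian group (Theorem
\ref{thm-quot}).

\begin{note}\label{notation}
A \emph{divisorial valuation} on $X$ is a valuation $v=k\ord_E$, where
$E$ is a prime divisor over $X$ and $k\in\mathbb{Q}_{>0}$. We put
$A_X(v)=kA_X(E)$. We call $v$ \emph{integral} if $k\in\mathbb{Z}$, that
is, if $v$ takes integer values on $\mathbb{C}(X)^{\times}$. Suppose that
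$V\to X$ is a finite surjective morphism of normal varieties which is
\'etale in codimension one, and that $\tilde v$ is an extension of $v$ to
$\mathbb{C}(V)$. Then $\tilde v$ is divisorial and
\begin{equation}\label{eq-hurwitz}
A_V(\tilde v)=A_X(v);
\end{equation}
see the proof of \cite[Proposition 5.20]{KM}. Inequalities between
vectors are understood coordinatewise, and $|b|$ is the sum of the
coordinates of a vector $b$.
\end{note}

\section{On the divisors on terminal modifications}\label{sec-term}

Here we give a necessary condition for a divisor to appear on a terminal
modification, and we prove Theorem \ref{thm-positive}. Throughout this
section $X$ is a klt variety and $\pi\colon Y\to X$ is a terminal
modification. We define a $\pi$-exceptional $\mathbb{Q}$-divisor $\Gamma$
by
\[
K_Y+\Gamma=\pi^*K_X.
\]
The coefficient in $\Gamma$ of a prime divisor $P$ on $Y$ is $1-A_X(P)$.

\begin{rem}\label{rem-term}
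We recall some standard facts.
\begin{itemize}
\item[(1)] The divisor $-\Gamma$ is $\pi$-nef. By the negativity lemma
\cite[Lemma 3.39]{KM}, $\Gamma$ is effective, and a fiber of $\pi$ which
meets $\Supp\Gamma$ is contained in $\Supp\Gamma$.

\item[(2)] Let $v$ be an integral divisorial valuation on $X$. We have
$A_X(v)=A_Y(v)-v(\Gamma)$, and $A_Y(v)\geq 1$ because $Y$ is terminal.
Hence
\begin{equation}\label{eq-gamma}
v(\Gamma)\geq 1-A_X(v).
\end{equation}

\item[(3)] If $X$ is canonical, then $\Gamma=0$ by (1). In this case
every divisor $E$ with $A_X(E)=1$ appears on $Y$.

\item[(4)] One should distinguish $Y$ from the model of
\cite[Corollary 1.4.3]{BCHM} which extracts all the divisors of log
discrepancy at most one. The canonical divisor of that model need not be
nef over $X$.
\end{itemize}
\end{rem}

All our counterexamples rest on the following lemma.

\begin{lem}\label{lem-criterion}
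Assume that $X$ is affine. Let $P$ be a prime divisor on $Y$, let $v$ be
an integral divisorial valuation on $X$, and let $t>0$. Suppose that
\[
v(f)\leq t\ord_P(f)
\]
for every non-zero regular function $f$ on $X$. Then
\[
1-A_X(v)\leq t\,(1-A_X(P)).
\]
\end{lem}

\begin{proof}
The divisor $K_Y$ is $\pi$-nef, and it is $\pi$-big because $\pi$ is
birational. By the relative base point free theorem
\cite[Theorem 3.24]{KM}, it is $\pi$-semi-ample, and so is $-\Gamma$.
Choose $m>0$ such that $-m\Gamma$ is Cartier and $\pi$-free. Since
$\Gamma\geq 0$, the sheaf $\mathfrak{a}=\pi_*\mathcal{O}_Y(-m\Gamma)$ is
an ideal of $\mathcal{O}_X$, and
$\mathfrak{a}\cdot\mathcal{O}_Y=\mathcal{O}_Y(-m\Gamma)$. Therefore
\[
m\,v(\Gamma)=v(\mathfrak{a})\leq t\ord_P(\mathfrak{a})=tm\,(1-A_X(P)).
\]
We conclude by \eqref{eq-gamma}.
\end{proof}

For Theorem \ref{thm-positive} we need Shokurov's complements.

\begin{defi}[cf.~\cite{Sh}, \cite{Bi}]
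An \emph{$N$-complement} of $X$ at a point $x$ is an effective
$\mathbb{Q}$-divisor $B$ on a neighborhood $U$ of $x$ such that
$N(K_U+B)\sim 0$ and $(U,B)$ is log canonical.
\end{defi}

The next statement is Birkar's theorem on relative complements, applied
to the identity morphism and the zero boundary.

\begin{thm}[{\cite[Theorem 1.8]{Bi}}]\label{thm-birkar}
For every $n$ there is a positive integer $N$ such that every
$n$-dimensional klt variety has an $N$-complement at each of its points.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-positive}]
By Theorem \ref{thm-birkar}, it is enough to prove the last assertion.
Let $S$ be a divisor computing $a=\mld(X)<1$. By \eqref{eq-gamma} we have
$\Gamma\neq 0$. Let $\gamma>0$ be the largest coefficient of $\Gamma$. We
have to show that $N\gamma\geq 1-a$. This is clear if $\gamma\geq 1/N$,
so we assume that $\gamma<1/N$.

We shrink $X$ around a point of the center of $S$, keeping the number
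$\gamma$, so that an $N$-complement $B$ is defined on $X$. Note that $B$
is $\mathbb{Q}$-Cartier. If $P$ is a component of $\Gamma$, then
\[
A_{X,B}(P)=A_X(P)-\ord_P(B)
\]
is smaller than one and belongs to $\frac1N\mathbb{Z}$. Hence it is at
most $1-1/N$, and
\[
\ord_P(B)\geq \frac1N-(1-A_X(P))\geq \frac1N-\gamma.
\]
It follows that $(1/N-\gamma)\Gamma\leq\gamma\,\pi^*B$. We take orders
along $S$. By \eqref{eq-gamma} and the log canonicity of $(X,B)$,
\[
\Bigl(\frac1N-\gamma\Bigr)(1-a)
\leq\Bigl(\frac1N-\gamma\Bigr)\ord_S(\Gamma)
\leq\gamma\ord_S(B)\leq\gamma a.
\]
This gives $(1-a)/N\leq\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-extreme}}
\label{sec-proof}

Our examples are cyclic quotients of Brieskorn hypersurfaces. We fix
$n\geq 3$, integers $a_0,\dots,a_n\geq 2$ and $r\geq 2$, and positive
integers $w_0,\dots,w_n$ and $d$ such that
\begin{equation}\label{eq-data}
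a_iw_i=d\ \text{ for all } i,\qquad
\sum_{i=0}^n w_i=d+1,\qquad
\gcd(r,w_i,w_j)=1\ \text{ for } i\neq j.
\end{equation}
We put $w=(w_0,\dots,w_n)$ and
\[
V=\{x_0^{a_0}+\dots+x_n^{a_n}=0\}\subset\mathbb{C}^{n+1},
\qquad X=V/\mu_r,
\]
where $\mu_r$ acts with weights $w$. The variety $V$ is normal, and it is
smooth away from the origin. Every point of $V\setminus\{0\}$ has at
least two non-zero coordinates, so the action is free on
$V\setminus\{0\}$. Thus $X$ is smooth away from the image $o$ of the
origin, and \eqref{eq-hurwitz} applies to $V\to X$.

The canonical sheaf of $V$ is generated by the residue form $\Omega$. For
every $j$ we can write
\begin{equation}\label{eq-form}
\Omega=\pm\frac{x_0\cdots x_n}{a_jx_j^{a_j}}\,\eta_j,
\qquad \eta_j=\bigwedge_{i\neq j}\frac{dx_i}{x_i}.
\end{equation}
The group $\mu_r$ acts on $\Omega$ with weight one. So $K_X$ has Cartier
index $r$, and all log discrepancies of $X$ lie in $\frac1r\mathbb{Z}$.
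We put
\[
\Lambda=\mathbb{Z}^{n+1}+\mathbb{Z}\cdot\frac{w}{r},
\qquad \alpha(b)=|b|-\min_i a_ib_i\quad\text{for } b\in\Lambda.
\]
The function $\alpha$ is the usual one in the calculation of
discrepancies of hyperquotient singularities (cf.~\cite[Section 4]{R}).
We prove the two statements about it that we need.

\begin{lem}\label{lem-lower}
Let $P$ be a prime divisor over $X$ with center $o$. Choose an extension
$\tilde v$ of $\ord_P$ to $\mathbb{C}(V)$, and put
\[
b=(\tilde v(x_0),\dots,\tilde v(x_n)),\qquad
c=\min_i\frac{b_i}{w_i}>0,\qquad
\theta(P)=b-cw\geq 0.
\]
Then the following hold.
\begin{itemize}
\item[(1)] $A_X(P)\geq\alpha(b)=c+|\theta(P)|$. In particular $X$ is klt
and $A_X(P)\geq 1/r$.
\item[(2)] There are indices $i\neq j$ and an integer $s$ such that
\[
\theta(P)\equiv\frac{s}{\gcd(w_i,w_j)}\,w\pmod{\mathbb{Z}^{n+1}}.
\]
\item[(3)] If $\theta(P)=0$, then $b\geq w/r$.
\end{itemize}
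\end{lem}

\begin{proof}
The logarithmic form $\eta_j$ has at most a simple pole along any prime
divisor over $V$. Hence \eqref{eq-hurwitz} and \eqref{eq-form} give
$A_X(P)\geq|b|-a_jb_j$ for every $j$. Since $\min_i a_ib_i=cd$ and
$|w|=d+1$, we obtain (1).

A $\mu_r$-invariant Laurent monomial is a non-zero rational function on
$X$, so its value under $\tilde v$ is an integer. The lattice $\Lambda$
is dual to the lattice of these monomials. Therefore $b\in\Lambda$, and
$b\equiv (k/r)w \pmod{\mathbb{Z}^{n+1}}$ for some integer $k$. Then
\[
\theta(P)\equiv (k/r-c)\,w\pmod{\mathbb{Z}^{n+1}}.
\]
Since $\sum x_i^{a_i}=0$ on $V$, the minimum of the numbers $a_ib_i$ is
attained at two different indices $i$ and $j$. The corresponding
coordinates of $\theta(P)$ vanish. So $(k/r-c)w_i$ and $(k/r-c)w_j$ are
integers, and (2) follows.

Finally, the linear form $b'\mapsto|b'|-a_0b'_0$ maps $\Lambda$ to
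$\frac1r\mathbb{Z}$, and its value at $cw$ is $c$. If $b=cw$, we get
$c\geq 1/r$. This proves (3).
\end{proof}

Every regular function on $V$ can be written uniquely as
$f=\sum c_\beta x^\beta$ with $\beta_0<a_0$ for all the exponents
$\beta$. We call this the \emph{normal form} of $f$. For $b\in\Lambda$
and $f\neq 0$ we define
\[
v_b(f)=\min\{\langle b,\beta\rangle \mid c_\beta\neq 0\}.
\]
We say that $b\in\Lambda$ is \emph{admissible} if its coordinates are
positive and
\[
a_0b_0=a_1b_1=a_2b_2=\min_i a_ib_i.
\]

\begin{lem}\label{lem-weights}
If $b$ is admissible, then $v_b$ defines an integral divisorial valuation
on $X$ with center $o$, and $A_X(v_b)=\alpha(b)$. In particular
$\mld(X)=1/r$.
\end{lem}

\begin{proof}
Let $F_b$ be the sum of those $x_i^{a_i}$ for which $a_ib_i$ is minimal.
It involves at least three variables. So its partial derivatives vanish
simultaneously only in codimension at least three, and $F_b$ is
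irreducible. The substitution $x_0^{a_0}=-\sum_{i>0}x_i^{a_i}$ does not
lower the $b$-weight of any term. Therefore the lowest weight part of the
normal form of $fg$ is, modulo $F_b$, the product of the lowest weight
parts of $f$ and $g$, this product being non-zero in the domain
$\mathbb{C}[x_0,\dots,x_n]/(F_b)$. Thus $v_b$ is a valuation.

Its restriction to $\mathbb{C}(x_1,\dots,x_n)$ is the monomial valuation
with the rational weights $b_1,\dots,b_n$. This is a multiple of the
order along a toric divisor, along which $\eta_0$ has a pole of order
exactly one. The field $\mathbb{C}(V)$ is a finite extension of
$\mathbb{C}(x_1,\dots,x_n)$. Hence $v_b$ is divisorial, and by the
Hurwitz formula $\eta_0$ has a pole of order exactly one along the
corresponding divisor over $V$. Now \eqref{eq-hurwitz} and
\eqref{eq-form} give $A_X(v_b)=|b|-a_0b_0=\alpha(b)$.

The normal form of an invariant function consists of invariant monomials.
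Since $b\in\Lambda$, the valuation $v_b$ is integral on $X$. Its center
is $o$ because the coordinates of $b$ are positive.

The vector $w/r$ is admissible and $\alpha(w/r)=1/r$. Together with Lemma
\ref{lem-lower} (1), this gives $\mld(X)=1/r$.
\end{proof}

\begin{lem}\label{lem-exclude}
Suppose that there are an admissible vector $b^*$ and a number $t>0$ such
that
\begin{equation}\label{eq-key}
b^*\leq t\,\frac{w}{r}
\qquad\text{and}\qquad
1-\alpha(b^*)>t\Bigl(1-\frac1r\Bigr).
\end{equation}
Then no prime divisor $P$ with center $o$ and $\theta(P)=0$ appears on a
terminal modification of $X$.
\end{lem}

\begin{proof}
Let $f$ be a non-zero regular function on $X$. We apply Lemma
\ref{lem-lower} (3) to the monomials in its normal form and get
$\ord_P(f)\geq v_{w/r}(f)$. The valuations $v_{b^*}$ and $v_{w/r}$ are
computed from the same normal form. So
\[
v_{b^*}(f)\leq t\,v_{w/r}(f)\leq t\ord_P(f).
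\]
If $P$ appeared on a terminal modification, then Lemmas
\ref{lem-criterion} and \ref{lem-weights} would give
\[
1-\alpha(b^*)\leq t\,(1-A_X(P))\leq t\Bigl(1-\frac1r\Bigr),
\]
contrary to \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We choose data satisfying \eqref{eq-data}, \eqref{eq-key}, and
\begin{equation}\label{eq-gcd}
\gcd(w_i,w_j)\leq r\quad\text{for all } i\neq j.
\end{equation}
This is sufficient. Indeed, let $P$ be a divisor with
$A_X(P)=\mld(X)=1/r$. Its center is $o$. By Lemma \ref{lem-lower} (1) we
have $|\theta(P)|<1/r$. By Lemma \ref{lem-lower} (2) and \eqref{eq-gcd},
a non-zero coordinate of $\theta(P)$ would be at least $1/r$. Hence
$\theta(P)=0$, and Lemma \ref{lem-exclude} applies.

\begin{case}
$n=3$.
\end{case}

We take
\[
(a_0,a_1,a_2,a_3)=(3,3,5,7),\quad w=(35,35,21,15),\quad d=105,\quad r=41.
\]
Then \eqref{eq-data} and \eqref{eq-gcd} hold. Since
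$6w\equiv(5,5,3,8)\pmod{41}$, the vector $b^*=\frac{1}{41}(5,5,3,8)$
belongs to $\Lambda$. The numbers $41a_ib^*_i$ are $15,15,15,56$. So
$b^*$ is admissible and $\alpha(b^*)=6/41$. For $t=8/15$ we have
$b^*\leq tw/r$ and
\[
1-\alpha(b^*)=\frac{35}{41}>\frac{8}{15}\cdot\frac{40}{41}.
\]
Thus \eqref{eq-key} holds.

\begin{case}
$n\geq 4$.
\end{case}

We take $d=n(n+1)$, $r=2n-1$, and
\[
(a_0,\dots,a_n)=(n+1,\dots,n+1,n),\qquad w=(n,\dots,n,n+1).
\]
The numbers $\gcd(w_i,w_j)$ are $n$ and $1$, and $|w|=n^2+n+1$. So
\eqref{eq-data} and \eqref{eq-gcd} hold. Since
$2w\equiv(1,\dots,1,3)\pmod r$, the vector
$b^*=\frac1r(1,\dots,1,3)$ belongs to $\Lambda$. It is admissible and
$\alpha(b^*)=2/r$. For $t=3/(n+1)$ we have $b^*\leq tw/r$. The second
inequality in \eqref{eq-key} follows from
\[
(n+1)(r-2)-3(r-1)=(2n-1)(n-3)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-extreme}]
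For $r\geq 3$ we put
\[
m=2r-1,\qquad e=2r^2-1,\qquad p=2r^2+2r,\qquad q=2r-3=m-2.
\]
We consider the hypersurface
\[
V=\{x_0^{2e}+\dots+x_{p-1}^{2e}+z_1^{2m}+\dots+z_q^{2m}=0\}
\]
of dimension $p+q-1=2r^2+4r-4$. We give weight $m$ to each $x_i$ and
weight $e$ to each $z_j$, so that $d=2me$. From $p=e+2r+1$ and
$m(2r+1)=2e+1$ we get
\[
|w|=pm+qe=(me+2e+1)+(m-2)e=d+1.
\]
The integers $r$, $m$, and $e$ are pairwise coprime. Hence
\eqref{eq-data} holds, and $X=V/\mu_r$ is an isolated klt singularity of
index $r$ with $\mld(X)=1/r$.

Let $b^*$ be the vector whose $x$-coordinates are $1/r$ and whose
$z$-coordinates are $(r+1)/r$. It belongs to $\Lambda$ because
$m\equiv e\equiv -1\pmod r$. It is admissible because $m(r+1)=e+r>e$, and
\[
\alpha(b^*)=\frac{p+q(r+1)-2e}{r}=1-\frac1r.
\]
For $t=(r+1)/e$ we have $b^*\leq tw/r$ and
\[
t\Bigl(1-\frac1r\Bigr)=\frac{r^2-1}{2r^2-1}\cdot\frac1r
<\frac1r=1-\alpha(b^*).
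\]
So \eqref{eq-key} holds.

\begin{cl}\label{cl-extreme}
Let $P$ be a prime divisor with center $o$ such that $A_X(P)<1$ and
$\theta(P)\neq 0$. Then $A_X(P)=1-1/r$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl-extreme}]
We write $\theta=\theta(P)$. By Lemma \ref{lem-lower} (1) we have
$|\theta|<1$, so every coordinate of $\theta$ lies in $[0,1)$. By Lemma
\ref{lem-lower} (2), $\theta$ is the fractional part of $(s/g)w$ for an
integer $s$ and some $g\in\{1,e,m\}$.

If $g=1$, then $\theta=0$, which is excluded. If $g=e$, then the
$z$-coordinates of $\theta$ vanish, and the $x$-coordinates are all equal
to the same positive multiple of $1/e$. This is impossible since $p>e$.
Hence $g=m$. Then the $x$-coordinates vanish, and the $z$-coordinates are
all equal to the same positive multiple of $1/m$. Therefore
\[
A_X(P)>|\theta|\geq\frac{q}{m}=1-\frac2m>1-\frac2r.
\]
Since $A_X(P)<1$ and $rA_X(P)\in\mathbb{Z}$, the claim follows.
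\end{proof}

Now let $E$ be an exceptional prime divisor on a terminal modification
$\pi\colon Y\to X$, and let $\Gamma$ be as in Section \ref{sec-term}. We
have $A_X(E)\leq 1$ by Remark \ref{rem-term} (1). Since
$X\setminus\{o\}$ is smooth, the center of every such $E$ is $o$.
Moreover $\Gamma\neq 0$ by \eqref{eq-gamma}. So Remark \ref{rem-term} (1)
shows that $\pi^{-1}(o)\subset\Supp\Gamma$, and thus $A_X(E)<1$. By Lemma
\ref{lem-exclude} we have $\theta(E)\neq 0$. Claim \ref{cl-extreme} now
gives $A_X(E)=1-1/r$.
\end{proof}

\begin{rem}
In the example of Theorem \ref{thm-extreme}, the zero divisor is an
$r$-complement, and
\[
1-A_X(E)=\frac{1-\mld(X)}{r-1}
\]
for every exceptional prime divisor $E$ on the terminal modification. So
for $N\geq 3$ the denominator $N$ in the last assertion of Theorem
\ref{thm-positive} cannot be replaced by any positive number smaller than
$N-1$.
\end{rem}

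\section{A counterexample among quotient singularities}\label{sec-quot}

Lemma \ref{lem-criterion} also shows that Borisov's observation on toric
singularities does not extend from abelian groups to all finite groups.

\begin{thm}\label{thm-quot}
There is a finite subgroup $G\subset\mathrm{GL}_4(\mathbb{C})$ without
pseudo-reflections such that $X=\mathbb{C}^4/G$ has $\mld(X)=1/8$, and no
divisor computing $\mld(X)$ appears on any terminal modification of $X$.
\end{thm}

\begin{proof}
We write $\mathbf{e}(s)=\exp(2\pi\sqrt{-1}\,s)$ and
$\omega=\mathbf{e}(1/3)$. Let $W$ be the complex reflection group
$G_{32}$ of Shephard and Todd. We use the following facts about it (see
\cite{ST} and \cite{LT}): it is a finite subgroup of
$\mathrm{GL}_4(\mathbb{Q}(\omega))$ generated by pseudo-reflections of
order three, and it permutes its $40$ reflecting hyperplanes
transitively. We put
\[
G=\{\lambda g\mid g\in W,\ \lambda\in\mathbb{C}^{\times},\
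\lambda^{32}=\det g\}.
\]
This is a finite group. For $h=\lambda g\in G$ we have $\lambda^{96}=1$,
and so $\det h=\lambda^{36}$ is an eighth root of unity.

Suppose that $h=\lambda g$ fixes a hyperplane pointwise. Then
$\lambda^{-1}$ is an eigenvalue of $g$ of multiplicity at least three, so
it lies in $\mathbb{Q}(\omega)$. Hence $\lambda^6=1$ and $\det h=1$,
which forces $h=1$. Thus $G$ has no pseudo-reflections. It follows that
$X$ is klt, that $8K_X$ is Cartier, and that \eqref{eq-hurwitz} applies
to $\mathbb{C}^4\to X$.

The group $G$ contains the scalar group $\mu_{32}$. Therefore
$v_0=\frac{1}{32}\operatorname{mult}_0$ is an integral divisorial
valuation on $X$, and $A_X(v_0)=4/32$. This proves that $\mld(X)=1/8$.

\begin{cl}\label{cl-quot}
If $P$ is a prime divisor over $X$ with $A_X(P)=1/8$, then
$\ord_P(f)\geq v_0(f)$ for every regular function $f$ on $X$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl-quot}]
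Let $\tilde v$ be an extension of $\ord_P$ to the function field of
$\mathbb{C}^4$. Its inertia group in $G$ is cyclic. It has a generator
$h=\lambda g$ such that, for every non-zero rational function $\varphi$,
the residue of $h^*\varphi/\varphi$ at $\tilde v$ is
$\mathbf{e}(\tilde v(\varphi))$. We have $h\neq 1$, since otherwise
$\tilde v$ would be integral on $\mathbb{C}^4$ and $A_X(P)$ would be an
integer.

Choose linear coordinates $y_1,\dots,y_4$ which diagonalize $h$, and put
$b_j=\tilde v(y_j)\geq 0$. The eigenvalues of $h$ are the numbers
$\mathbf{e}(b_j)$. The form $\bigwedge dy_j/y_j$ has at most a simple
pole along any divisor, so
\[
b_1+\dots+b_4\leq A_X(P)=\frac18.
\]
In particular all the eigenvalues lie on an arc of length $\pi/4$. Hence
\[
16\geq\lvert\tr g\rvert^2=\lvert\tr h\rvert^2\geq 16\cos^2(\pi/8)>13.
\]
The number $\lvert\tr g\rvert^2$ is the norm of an element of
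$\mathbb{Z}[\omega]$. The primes $2$ and $5$ are inert in this ring, so
$14$ and $15$ are not norms. Thus $\lvert\tr h\rvert=4$ and $h$ is a
scalar. It follows that the $b_j$ are all equal to one number $b$, and
$b>0$ because $h\neq 1$. Since $\det h=\mathbf{e}(4b)$ is an eighth root
of unity, we get $b\geq 1/32$. This proves the claim.
\end{proof}

Next we choose linear coordinates $x_1,\dots,x_4$ in which one of the
pseudo-reflections of $W$ is $\operatorname{diag}(\omega,1,1,1)$. Its
product with the scalar $\mathbf{e}(1/96)$ belongs to $G$. Therefore the
monomial valuation $u$ with weights $\frac{1}{96}(33,1,1,1)$ is an
integral divisorial valuation on $X$, and $A_X(u)=3/8$.

Let $f\neq 0$ be a regular function on $X$, and let $f_D$ be its
homogeneous part of lowest degree $D$. Then $f_D$ is $G$-invariant, so it
is $W$-semi-invariant. It vanishes to the same order $k$ along all the
$40$ reflecting hyperplanes, one of which is $\{x_1=0\}$. Hence
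$k\leq D/40$, and
\[
u(f)\leq u(f_D)=\frac{D+32k}{96}\leq\frac35\cdot\frac{D}{32}
=\frac35\,v_0(f).
\]
Suppose that a divisor $P$ with $A_X(P)=1/8$ appears on a terminal
modification. By Claim \ref{cl-quot}, we can apply Lemma
\ref{lem-criterion} with $v=u$ and $t=3/5$. We obtain
\[
\frac58=1-A_X(u)\leq\frac35\cdot\frac78=\frac{21}{40},
\]
which is a contradiction.
\end{proof}

\end{document}
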